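\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.3cm,top=2.7cm,right=3.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{exa}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Ann}{Ann}
\numberwithin{equation}{section}

\title[Products of linear forms - Strong Lefschetz Property]
{Products of general linear forms and the Strong Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buczy\'nski, Teitler and Woo \cite{BTW} have recently conjectured that the
apolar algebra of an arrangement of $d\le 2n-2$ hyperplanes in general position
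in $\C^n$ has the Strong Lefschetz Property. We prove this for a Zariski dense
open set of arrangements, for every $n$ and every $d\le 2n-1$. For arbitrary $d$
we obtain the Hilbert function and the Lefschetz isomorphisms in all degrees up
to $n-1$. We also show that any non constant form, once multiplied by $n+k-2$
general linear forms, has a non zero $k$-th Hessian of maximal size when
$k\le n-1$; this number of factors is optimal. Finally the results are
translated in terms of singular polar hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

The Hessian of a cone vanishes identically. The converse fails, as Gordan and
Noether discovered \cite{GN}. For instance the cubic
$$X_1X_4^2+X_2X_4X_5+X_3X_5^2$$
involves five essential variables and its Hessian is zero. More generally, a
form $F$ of degree $d$ has a $k$-th Hessian for each $k\le d/2$. Maeno and
Watanabe \cite{MW} showed that all of them are non zero exactly when the apolar
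algebra $A$ of $F$ has the \textit{Strong Lefschetz Property} (SLP), that is,
when
$$\times L^{d-2k}:A_k\longrightarrow A_{d-k}$$
is bijective for a general linear form $L$ and all $k\le d/2$.

The first forms known to have this property were the monomials, by a theorem of
Stanley \cite{St}. The next case to consider is a product
$F=\ell_1\cdots\ell_d$ of linear forms in $n$ variables, in other words a
hyperplane arrangement. Its apolar algebra was studied by DiPasquale, Flores and
Peterson \cite{DFP}, who bounded from below the degrees of its equations.

Buczy\'nski, Teitler and Woo \cite{BTW} treat the arrangements in general
position with $n\le d\le 2n-2$. They study the generators of the apolar ideal,
obtain the Weak Lefschetz Property, and conjecture the SLP. They observe that
the map above is bijective when $k\ge d-n+1$. Since the first Hessian is
classical, the degrees left open are $2\le k\le d-n$.

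We treat all these degrees for a general arrangement. Precisely, let
$\ell_1,\ldots,\ell_d$ and $L$ be general, with no restriction on $d$. Theorem
\ref{main} says that for every $k\le\min(n-1,d/2)$
$$\dim A_k=\min\left\{\binom{n+k-1}{k},\binom dk\right\}
\quad\text{and}\quad \times L^{d-2k}:A_k\rightarrow A_{d-k}\text{ is bijective.}$$
In particular $A$ has the SLP whenever $d\le 2n-1$.

Here ``general'' means outside a proper closed subset. This is more restrictive
than the combinatorial condition used in \cite{BTW}. So we settle the conjecture
for the general member of each family, and we do not exclude that some special
arrangement in general position fails it.

The paper is organized as follows. Definitions and the conjecture are recalled
in Section \ref{s1}. In Section \ref{s2} we transfer the problem to the algebra
$\C[y_1,\ldots,y_d]/(y_1^2,\ldots,y_d^2)$, where it asks whether an indefinite
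bilinear form stays non degenerate on a certain subspace.

Section \ref{s3} contains the main step. We consider an explicit subspace, whose
Gram matrix is a weighted disjointness matrix, and we split it into mutually
orthogonal pieces, one variable at a time. Each piece is governed by
determinants of binomial coefficients (Theorem \ref{matrix}).

In Section \ref{s4} we realize this subspace as a limit, by letting the
hyperplanes approach a fixed one at different speeds. This gives Theorem
\ref{anyG}, on multiples of an arbitrary form, and then Theorem \ref{main}. The
last section gives the geometric meaning of these results and lists what remains
open.

\section{Notations}
\noindent We work over $\C$, and $n\ge 2$.\\
The ring $R=\C[x_1,\ldots,x_n]$ acts on $S=\C[X_1,\ldots,X_n]$ by
$x_i\circ F=\partial F/\partial X_i$.\\
The subrings generated by the first $n-1$ variables are $R'$ and $S'$.\\
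The apolar algebra of a non zero form $F\in S_d$ is $A=R/\Ann(F)$.\\
We put $[m]=\{1,\ldots,m\}$. The weight of a finite set $I$ of integers is
$w(I)=\sum_{i\in I}i$.\\
For elements $a_i$ of a ring we put $a_I=\prod_{i\in I}a_i$.\\
Linear forms in $s$ variables are \textit{in general position} if any $s$ or
fewer of them are linearly independent.\\
The binomial coefficient $\binom Nc$ is zero unless $0\le c\le N$.

\section{Lefschetz properties}\label{s1}

Let $F\in S_d$ be non zero. Its apolar algebra is Gorenstein: the pairing
$A_k\times A_{d-k}\rightarrow\C$, $(u,v)\mapsto uv\circ F$, is perfect.

\begin{defi}
The algebra $A$ has the Strong Lefschetz Property if there is $L\in R_1$ such
that $\times L^j:A_i\rightarrow A_{i+j}$ has maximal rank for all $i$ and $j$.
\end{defi}

For $L\in R_1$ and $2k\le d$ we consider on $R_k$ the symmetric bilinear form
$$Q_k(u,v)=uvL^{d-2k}\circ F.$$

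\begin{rems}
\begin{itemize}
\item The SLP holds if and only if, for some $L$, the maps
$\times L^{d-2k}:A_k\rightarrow A_{d-k}$ are bijective for all $k\le d/2$.
Indeed every other map in the definition is the first or the last factor of one
of these.
\item By Gorenstein duality, the rank of $Q_k$ is the rank of
$\times L^{d-2k}:A_k\rightarrow A_{d-k}$. In particular $Q_k$ is non degenerate
if and only if $\Ann(F)_k=0$ and this map is bijective. This is an open
condition on $(F,L)$.
\item When $\Ann(F)_k=0$, the determinant of $Q_k$, as a function of $L$, is up
to a constant the $k$-th Hessian of \cite{MW}.
\end{itemize}
\end{rems}

We will use Stanley's theorem \cite{St} in the following form: in the algebra
$\C[y_1,\ldots,y_m]/(y_1^2,\ldots,y_m^2)$, multiplication by
$(y_1+\cdots+y_m)^{m-2i}$ is bijective from degree $i$ to degree $m-i$, for all
$i\le m/2$. It is the case $d=n$ of the following statement.

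\begin{conj}[{\cite[Section 6]{BTW}}]
Let $\ell_1,\ldots,\ell_d\in S_1$ be in general position, with
$n\le d\le 2n-2$. Then the apolar algebra of $\ell_1\cdots\ell_d$ has the SLP.
\end{conj}

One cannot reach the general case by specializing the product to a monomial,
because the Hilbert function drops. A monomial of degree $d$ has no apolar form
of degree $k$ only if $d\ge nk$.

\section{Lefschetz properties and the squarefree algebra}\label{s2}

Let
$$B=\C[y_1,\ldots,y_d]/(y_1^2,\ldots,y_d^2),\qquad Y=y_1+\cdots+y_d,$$
and let $\int b$ be the coefficient of $y_1\cdots y_d$ in $b\in B$. For
$2k\le d$ the form
$$\langle b,b'\rangle=\int bb'\,Y^{d-2k}$$
is non degenerate on $B_k$, by Stanley's theorem. To a product
$F=\ell_1\cdots\ell_d$ of linear forms we associate the ring homomorphism
$$\varphi:R\rightarrow B,\qquad
\varphi(x)=\sum_{i=1}^d(x\circ\ell_i)\,y_i\quad\text{for }x\in R_1.$$

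\begin{prop}\label{phi}
For $u\in R_j$ we have
\begin{equation}\label{eqphi}
\varphi(u)=\sum_{|J|=j}(u\circ\ell_J)\,y_J.
\end{equation}
Moreover $\dim A_j\le\binom dj$, and if $\varphi(L)=Y$ then
$Q_k(u,v)=\langle\varphi(u),\varphi(v)\rangle$.
\end{prop}

\begin{proof}
It is enough to check \eqref{eqphi} on the powers $u=x^j$ of linear forms, which
span $R_j$. Then the coefficient of $y_J$ is $j!\prod_{i\in J}(x\circ\ell_i)$ on
both sides. For $j=d$ we get $u\circ F=\int\varphi(u)$, which gives the formula
for $Q_k$. It also shows that $\ker\varphi\subset\Ann(F)$, hence the bound.
\end{proof}

The first part of the next lemma is the classical interpolation property of the
vertices of an arrangement (see \cite{CY}).

\begin{lem}\label{star}
Let $\lambda_1,\ldots,\lambda_M$ be linear forms in general position in $s$
variables, and let $j\ge 0$ satisfy $s+j-1\le M$.
\begin{enumerate}
\item The products $\lambda_I$, with $I\subset[s+j-1]$ and $|I|=j$, are a basis
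of the forms of degree $j$.
\item Let $J\subset[M]$ with $|J|=j$ and $J\not\subset[s+j-1]$. The expansion of
$\lambda_J$ in this basis involves only sets $I$ with $w(I)<w(J)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The number of products is the dimension of the space. Given $I$, the $s-1$
forms indexed by $[s+j-1]\setminus I$ vanish at a single point of $\p^{s-1}$,
where no other $\lambda_i$ vanishes. At this point $\lambda_I$ is the only non
zero product of the list. So the products are independent.

(2) Let $e=\max J$, so that $e>s+j-1$. At least $s$ elements of $[s+j-1]$ are not
in $J$, and $\lambda_e$ is a combination of the corresponding forms. Substituting,
we write $\lambda_J$ as a combination of products $\lambda_{J'}$ with $|J'|=j$
and $w(J')<w(J)$. We conclude by induction on the weight.
\end{proof}

We recover in this way the range already noted in \cite{BTW}.

\begin{coro}\label{easy}
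Let $\ell_1,\ldots,\ell_d$ be in general position, and let $L\circ\ell_i\ne0$ for
all $i$. If $2k\le d\le n+k-1$, then $\dim A_k=\binom dk$ and
$\times L^{d-2k}:A_k\rightarrow A_{d-k}$ is bijective.
\end{coro}

\begin{proof}
Rescale the $\ell_i$ so that $\varphi(L)=Y$, and complete them to $n+k-1$ forms
in general position. By Lemma \ref{star} the products $\ell_J$ with $|J|=k$ are
independent, so $\varphi(R_k)=B_k$ by \eqref{eqphi}. Hence $Q_k$ has rank
$\binom dk\ge\dim A_k$.
\end{proof}

When $d>n+k-1$ the subspace $\varphi(R_k)$ of $B_k$ is proper, and Stanley's
theorem says nothing about the restriction of the form to it. The next section
studies a limit position of this subspace.

\section{Squarefree algebra and disjointness matrices}\label{s3}

Let us introduce the family of sets
$$\cF_k=\{\,I:\ |I|\le k,\ I\subset[n+|I|-2]\,\}.$$
It has $\sum_{j=0}^k\binom{n+j-2}{j}=\binom{n+k-1}{k}=\dim R_k$ elements.

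\begin{thm}\label{matrix}
Let $1\le k\le n-1$ and $d\ge n+k-1$. Then the Gram matrix of the vectors
$$Y^{k-|I|}\,y_I\in B_k,\qquad I\in\cF_k,$$
is non singular.
\end{thm}

\begin{rem}
The entry of this matrix in position $(I,J)$ is $(d-|I|-|J|)!$ if $I$ and $J$ are
disjoint, and $0$ otherwise.
\end{rem}

For $0\le m\le d$, let $B(m)$ be the subalgebra generated by $y_1,\ldots,y_m$.
For $0\le p\le k$ we put
$$W_k(m,p)=\sum_{a=0}^{p}Y^a\,B(m)_{k-a}\ \subset B_k.$$
These are the pieces into which the matrix will split, so we treat them first.

\begin{lem}\label{window}
Let $0\le p\le k$, and assume that $2k-m\le p\le d-m$. Then the form
$\langle\ ,\ \rangle$ has rank $\sum_{a=0}^p\binom m{k-a}$ on $W_k(m,p)$.
\end{lem}

\begin{proof}
Put $T=y_1+\cdots+y_m$, $Z=Y-T$, $\rho=d-m$ and $N=d-2k\ge0$. Since $T\in B(m)$,
we also have $W_k(m,p)=\sum_{a\le p}Z^aB(m)_{k-a}$.

We use the Lefschetz decomposition of $B(m)$ given by Stanley's theorem. Write
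$\int_m$ for the coefficient of $y_1\cdots y_m$. For $2i\le m$ let
$P_i\subset B(m)_i$ be the kernel of multiplication by $T^{m-2i+1}$. Then
$$B(m)_j=\bigoplus_{i\le j\le m-i}T^{j-i}P_i,$$
and the form $\int_m\pi\pi'T^{m-2i}$ is non degenerate on $P_i$. Choose an
orthogonal basis of each $P_i$. For two basis vectors $\pi\in P_i$ and
$\pi'\in P_{i'}$, the number $\int_m\pi\pi'T^{m-i-i'}$ is then non zero if and
only if $\pi=\pi'$. Indeed, when $i<i'$ we already have $\pi'T^{m-i-i'}=0$.

The space $W_k(m,p)$ is spanned by the vectors
$$e_{\pi,a}=\pi\,T^{k-i-a}Z^a,\qquad
\alpha:=\max(0,k+i-m)\le a\le\beta:=\min(p,k-i),$$
where $\pi$ runs over the chosen bases and $i=\deg\pi$. There are
$\sum_{a\le p}\binom m{k-a}$ of them. We expand $Y^N=(T+Z)^N$ and use
$Z^\rho=\rho!\,y_{m+1}\cdots y_d$. This gives
$$\langle e_{\pi,a},e_{\pi',a'}\rangle
=\rho!\,\binom N{\rho-a-a'}\int_m\pi\pi'T^{m-i-i'}.$$
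So the Gram matrix is block diagonal. Up to a non zero factor, the block of $\pi$
is $\bigl(\binom N{\rho-a-a'}\bigr)_{\alpha\le a,a'\le\beta}$.

Consider a non empty block, of size $q=\beta-\alpha+1$. Reversing its columns we
get $\bigl(\binom N{c+a'-a}\bigr)$, where $c=\rho-\alpha-\beta$. For $c\ge 0$ the
dual Jacobi--Trudi formula \cite[I.3, I.5]{Mac} identifies the determinant with
the number of semistandard tableaux having $c$ rows of length $q$ and entries in
$[N]$. This number is positive when $c\le N$. It remains to check that
$0\le c\le N$, that is,
$$2k-m\le\alpha+\beta\le d-m.$$
If $\beta=p$, the left inequality follows from the hypothesis. If $\beta=k-i$, it
follows from $\alpha\ge k+i-m$. For the right inequality, either $\alpha=0$ and
$\beta\le p\le d-m$, or $\alpha=k+i-m$ and $\alpha+\beta\le 2k-m\le d-m$.
\end{proof}

The linear forms $\xi$ used below are the degree one vectors of the
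Gelfand--Tsetlin basis of $B$, for which we refer to \cite{Sr} and \cite{Fi}. We
verify directly the two properties that we need.

\begin{proof}[Proof of Theorem \ref{matrix}]
For $0\le p\le k-1$ put $m_p=n+k-2-p$ and
$$U_p=W_k(m_p,p)+\sum_{j=0}^{k-p-1}Y^{k-j}B(n+j-2)_j,$$
$$\nu_p=\sum_{a=0}^p\binom{m_p}{k-a}+\sum_{j=0}^{k-p-1}\binom{n+j-2}{j}.$$
The vectors of the statement span $U_0$, and their number is $\nu_0$. So it is
enough to prove that the form has rank $\nu_p$ on $U_p$. We proceed by descending
induction on $p$.

For $p=k-1$ we have $m_p=n-1$ and
$$U_{k-1}=W_k(n-1,k-1)+\C\,Y^k=W_k(n-1,k).$$
The conditions of Lemma \ref{window} read $2k-n+1\le k\le d-n+1$. They are the
two hypotheses of the theorem, and the lemma gives the rank $\nu_{k-1}$.

Let now $p\le k-2$. Put $m=m_p$, so that $m_{p+1}=m-1$, and let
$W'=W_{k-1}(m-1,p)\subset B_{k-1}$. We have
$B(m)_j=B(m-1)_j\oplus y_mB(m-1)_{j-1}$, and the term $j=k-p-1$ in the definition
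of $U_p$ is $Y^{p+1}B(m-1)_{k-p-1}$. Therefore
\begin{equation}\label{step}
U_p=U_{p+1}+y_mW',\qquad
\nu_p=\nu_{p+1}+\sum_{a=0}^p\binom{m-1}{k-1-a}.
\end{equation}
Let us put
$$Z=y_m+\cdots+y_d,\qquad \rho=d-m+1,\qquad \xi=\rho\,y_m-Z.$$
Since $d\ge n+k-1$, we have $\rho\ge p+2$. From $Z=Y-(y_1+\cdots+y_{m-1})$ we get
$ZW'\subset W_k(m-1,p+1)\subset U_{p+1}$. Hence
$$U_p=U_{p+1}+\xi\,W'.$$

Say that an element of $B$ is invariant if it is fixed by all the permutations of
$y_m,\ldots,y_d$. The elements $Y$ and $Z$ are invariant, and so is every element
of $U_{p+1}$ and of $W'$. If $b$ is invariant, then $\int y_ib$ does not depend on
$i\ge m$, so
\begin{equation}\label{orth}
\int\xi\,b=0.
\end{equation}
Moreover $y_m^2=0$ gives $\xi^2=-Z^2-2\xi Z$. Applying \eqref{orth} to $Zb$, and
using the invariance once more, we find
\begin{equation}\label{square}
\int\xi^2\,b=-\int Z^2\,b=-\rho(\rho-1)\int y_{d-1}y_d\,b.
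\end{equation}

By \eqref{orth} the spaces $U_{p+1}$ and $\xi W'$ are orthogonal. So the rank of
the form on $U_p$ is the sum of its ranks on them. By \eqref{square}, for
$v,v'\in W'$,
$$\langle\xi v,\xi v'\rangle
=-\rho(\rho-1)\int y_{d-1}y_d\,vv'\,Y^{(d-2)-2(k-1)}.$$
The last integral is the value, on the images of $v$ and $v'$, of the form
$\langle\ ,\ \rangle$ in degree $k-1$ of the algebra $B/(y_{d-1},y_d)$, which has
$d-2$ variables. The image of $W'$ is the space $W_{k-1}(m-1,p)$ of this algebra.
Lemma \ref{window} applies to it, because
$$2(k-1)-(m-1)=p+k-n+1\le p\qquad\text{and}\qquad p\le\rho-2=(d-2)-(m-1).$$
Thus the form has rank $\sum_{a\le p}\binom{m-1}{k-1-a}$ on $\xi W'$. By
\eqref{step} and the induction hypothesis, it has rank $\nu_p$ on $U_p$.
\end{proof}

\begin{exa}
The first open case of the conjecture is $n=4$, $d=6$, $k=2$. The family $\cF_2$
consists of $\emptyset$, the three elements of $[3]$ and the six pairs in $[4]$.
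The space $U_0$ is the orthogonal sum of $W_2(3,2)$, of dimension $7$, and of the
span of $\xi y_1,\xi y_2,\xi y_3$, where $\xi=2y_4-y_5-y_6$. The Gram matrix of
these three vectors has $0$ on the diagonal and $-12$ elsewhere.
\end{exa}

\section{Classes of forms having the SLP}\label{s4}

\subsection{Multiples of an arbitrary form}
The sets of $\cF_k$ involve only the first $n+k-2$ indices. For this reason only
$n+k-2$ factors need to be general, and the remaining factor need not split.

\begin{thm}\label{anyG}
Let $1\le k\le n-1$, and let $G\in S$ be any non zero form of degree $e\ge1$. Let
$\ell_1,\ldots,\ell_{n+k-2}\in S_1$ and $L\in R_1$ be general, and put
$$F=G\,\ell_1\cdots\ell_{n+k-2},\qquad d=e+n+k-2.$$
Then $\Ann(F)_k=0$ and $\times L^{d-2k}:A_k\rightarrow A_{d-k}$ is bijective.
\end{thm}

\begin{rem}
The number of linear factors cannot be lowered. Take
$F=\ell_1\cdots\ell_m\,X_n^e$ with $m<n+k-2$. Then $\varphi$ maps $R'_k$ into
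$B(m)_k$, whose dimension is smaller, and so $\Ann(F)_k\ne0$.
\end{rem}

\begin{proof}
Note that $d\ge n+k-1\ge 2k$. We have to find one choice of the $\ell_i$ and of
$L$ for which $Q_k$ is non degenerate.

Assume first that $G=X_n^e$. Choose $\lambda_1,\ldots,\lambda_{n+k-2}\in S'_1$ in
general position in $n-1$ variables, and put $\lambda_i=0$ for
$n+k-1\le i\le d$. For $t\ne0$ take
$$\ell_i=X_n+t^i\lambda_i\quad(1\le i\le d),\qquad L=x_n.$$
Then $F=\ell_1\cdots\ell_d$, and the homomorphism $\varphi_t$ associated to these
forms sends $L$ to $Y$.

Let $0\le j\le k$. By Lemma \ref{star} with $s=n-1$, the products $\lambda_I$
with $I\in\cF_k$ and $|I|=j$ are a basis of $S'_j$. Let $(u_I)$ be the dual basis
of $R'_j$. As $u_I$ does not involve $x_n$, we have
$u_I\circ\ell_J=t^{w(J)}\,u_I\circ\lambda_J$ whenever $|J|=j$. So \eqref{eqphi}
gives
$$t^{-w(I)}\varphi_t(u_I)
=y_I+\sum_{|J|=j,\ J\notin\cF_k}t^{\,w(J)-w(I)}\,(u_I\circ\lambda_J)\,y_J.$$
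By the second part of Lemma \ref{star}, every non zero term of the last sum has
$w(J)>w(I)$.

The forms $t^{-w(I)}x_n^{k-|I|}u_I$, for $I\in\cF_k$, are a basis of $R_k$. By
Proposition \ref{phi}, the entries of the matrix of $Q_k$ in this basis are
polynomials in $t$, and at $t=0$ we obtain the matrix of Theorem \ref{matrix}.
Its determinant is thus a non zero polynomial in $t$. Hence $Q_k$ is non
degenerate for all but finitely many $t$.

Let now $G$ be arbitrary. Choose coordinates in which $X_n^e$ has coefficient $1$
in $G$, and put
$$G_\varepsilon=G(\varepsilon X_1,\ldots,\varepsilon X_{n-1},X_n).$$
Then $G_0=X_n^e$. Keep the forms $\ell_i$ and $L$ found above. By openness, $Q_k$
is non degenerate for $G_\varepsilon\,\ell_1\cdots\ell_{n+k-2}$, for some
$\varepsilon\ne0$. The change of coordinates that takes $G_\varepsilon$ to $G$
gives the required choice.
\end{proof}

\subsection{General hyperplane arrangements}
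We can now prove the result announced in the introduction.

\begin{thm}\label{main}
Let $d\ge1$, let $\ell_1,\ldots,\ell_d\in S_1$ and $L\in R_1$ be general, and let
$A$ be the apolar algebra of $\ell_1\cdots\ell_d$.
\begin{enumerate}
\item For every $k\le\min(n-1,d/2)$ we have
$$\dim A_k=\min\left\{\binom{n+k-1}k,\binom dk\right\},$$
and $\times L^{d-2k}:A_k\rightarrow A_{d-k}$ is bijective.
\item If $d\le 2n-1$, then $A$ has the Strong Lefschetz Property.
\end{enumerate}
\end{thm}

\begin{proof}
There are finitely many values of $k$. So for (1) it is enough to find, for each
of them, a non empty open subset of $S_1^d\times R_1$ where the conclusion holds.

For $k=0$ we only need $L\circ\ell_i\ne0$ for all $i$. For $d\le n+k-1$ we apply
Corollary \ref{easy}. For $k\ge1$ and $d\ge n+k$ we apply Theorem \ref{anyG},
taking for $G$ a product of $d-n-k+2$ linear forms. It shows that the open set
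where $Q_k$ is non degenerate is not empty, and on this set $A_k=R_k$.

If $d\le2n-1$, every integer $k\le d/2$ satisfies $k\le n-1$. So (2) follows from
(1).
\end{proof}

\begin{rem}
For $d\le 2n-1$ the theorem also gives the Jordan type of a general linear form
on $A$. For each $k\le d/2$ there are $\dim A_k-\dim A_{k-1}$ blocks of size
$d-2k+1$. For six general planes in $\p^3$ the Hilbert function is
$(1,4,10,20,10,4,1)$, and there are $1,3,6,10$ blocks of sizes $7,5,3,1$
respectively.
\end{rem}

\section{SLP and polar hypersurfaces}\label{s5}

The derivatives $u\circ F$, with $u\in R_k$, form the linear system spanned by
the $k$-th polars of the hypersurface $F=0$. A point of multiplicity $k+1$ is
expected to impose $\binom{n+k-1}k$ conditions on it, and therefore to leave no
member. This is what happens for a general arrangement.

\begin{prop}
Let $F$ be a product of $d$ general linear forms, and let
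$1\le k\le\min(n-1,\,d-n+1)$. Then the $k$-th polars of $F$ span a linear system
of projective dimension $\binom{n+k-1}k-1$, and no member of this system has
multiplicity at least $k+1$ at a general point of $\p^{n-1}$.
\end{prop}

\begin{proof}
Let $P=(p_1,\ldots,p_n)$ be general and $L=\sum p_ix_i$. By Theorem \ref{main}
the form $Q_k$ is non degenerate, which gives the dimension. For $u,v\in R_k$ we
have
$$Q_k(u,v)=(d-2k)!\,\bigl(v\circ(u\circ F)\bigr)(P).$$
If $u\circ F$ has multiplicity at least $k+1$ at $P$, this vanishes for all $v$.
Hence $u=0$.
\end{proof}

In other words, the image of the rational map defined by this system satisfies no
Laplace equation of order $k$: its $k$-th osculating space at a general point is
the whole ambient space.

\subsection{What remains open}
Our argument moves the hyperplanes. It therefore does not decide the conjecture
of \cite{BTW} for a prescribed arrangement in general position.

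It also stops at $k=n-1$. For $k\ge n$, the piece $\xi W'$ that appears for $p=0$
in the proof of Theorem \ref{matrix} is totally isotropic, since two subsets of
size $k-1$ of $[n+k-3]$ always meet. The limit matrix is then singular.
Specialization to a monomial covers the degrees $k\le d/n$, and our methods do not
reach the other ones.

\begin{problem}
Let $F$ be a product of $d\ge2n$ general linear forms in $n$ variables. Is $Q_k$
non degenerate, for a general $L$, for all $k$ with $n\le k\le d/2$?
\end{problem}

\end{document}
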